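\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{hy}[theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
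\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}

\begin{document}

\title{Period equals index for locally trivial torsors under modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A/\Q$ be an abelian variety of dimension $g$ and let $X$ be a torsor under $A$. The \emph{period} $P$ of $X$ is its order in $H^1(\Q,A)$, and the \emph{index} $I$ is the greatest common divisor of the degrees of its closed points. Lang and Tate \cite{LT} showed that $P\mid I\mid P^{2g}$. When $g=1$ and $X$ has points everywhere locally, Cassels \cite{Ca} proved that $I=P$. This article extends Cassels' theorem to modular abelian varieties of any dimension, at good primes with large Galois image. No assumption is made on the rank of $A$ or on the finiteness of $\sha(A/\Q)$.

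Cassels' argument depends on the fact that a zero-cycle on a curve is a divisor, so that the obstruction to its rationality lies in $\Br(\Q)$. For $g>1$ this idea still produces divisors, and intersecting them gives bounds of the shape $I\les g!\,P^g$ under hypotheses on the polarisation; see Clark \cite{Cl}. To our knowledge, the literature does not decide whether $I=P$ on $\sha(A/\Q)$ in dimension $g>1$.

Heegner points offer another way to split torsors. \c{C}iperiani and Wiles \cite{CW} used them to find solvable points on curves of genus one. Kolyvagin \cite{Ko} showed that his derived classes generate the Selmer group in any rank, provided they do not all vanish. This non-vanishing, known as \emph{Kolyvagin's conjecture}, was proved in many cases by W.~Zhang \cite{Zh} and in greater generality by Sweeting \cite{Sw}, by the level raising method of Bertolini--Darmon \cite{BD05}. It follows that elements of $\sha$ split over ring class fields; see the recent paper of Kim \cite{Ki} for elliptic curves. However, the splitting field supplied by a Kolyvagin class modulo $p^n$ with $\nu$ auxiliary primes has degree at least $p^{n\nu}$, and $\nu$ grows with the Selmer rank. To prove $I=P$ one has to bring the degree down to $p^n$.

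We now state the results. Let $f_1,\dots,f_r$ be newforms of weight two on $\Gamma_0(N_1),\dots,\Gamma_0(N_r)$, with Hecke fields $F_1,\dots,F_r$. Let $A_i/\Q$ be an abelian variety in the isogeny class attached to $f_i$ on which $\cO_{F_i}$ acts. Put $A=\prod A_i$, $F=\prod F_i$, $\cO_F=\prod\cO_{F_i}$ and $N=\prod N_i$. We consider primes $p$ subject to the following conditions.

\begin{hy}\label{hyp}\hfill
\begin{enumerate}
\item $p\ges5$, $p\nmid N$, and $p$ is unramified in $F$.
\item The image of $G_\Q$ in $\mathrm{Aut}_{\cO_F\otimes\Z_p}(T_pA)\cong\mathrm{GL}_2(\cO_F\otimes\Z_p)$ contains $\SL_2(\cO_F\otimes\Z_p)$.
\item For each $i$, either some prime divides $N_i$ exactly once, or $f_i$ is ordinary at all primes above $p$.
\end{enumerate}
\end{hy}

\begin{remark}\label{remhyp}
Condition (2) is used in the Chebotarev arguments. Condition (3) serves only to quote \cite{Sw}. There is no condition on Tamagawa numbers or class numbers. For a single newform of squarefree level, Hypothesis \ref{hyp} holds for all but finitely many $p$ by \cite{Ri85}. If $A$ is isogenous to the Jacobian $J_0(N_0)$ of prime level $N_0$, with Hecke ring $\mathbf T$, it holds for every $p\nmid 6N_0(N_0-1)\,\mathrm{disc}(\mathbf T)$ by \cite{Ri97}.
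\end{remark}

\begin{theoremA}[Period equals index]
Let $X\in\sha(A/\Q)$ have period $P$, and assume that the primes dividing $P$ satisfy Hypothesis \ref{hyp}. Then $X$ has a closed point of degree $P$. In particular its index is $P$.
\end{theoremA}

The points we find are defined over subfields of dihedral fields.

\begin{theoremB}[Dihedral splitting fields]
Let $X$ be as in Theorem A, with $P>1$, and let $K$ be an imaginary quadratic field in which the primes dividing $2NP$ split. There are infinitely many cyclic extensions $L/K$ of degree $P$, dihedral over $\Q$, such that $X(L\cap\mathbf R)\neq\emptyset$. One can require that any given finite set of primes of $K$ splits completely in $L$.
\end{theoremB}

\begin{theoremC}[Brauer classes on modular curves]
Let $N_0$ be a prime and $C=X_0(N_0)$. Let $\alpha\in\Br(C)$ be trivial in $\Br(C_{\Q_v})$ for every place $v$, and of order $P$ prime to $6N_0(N_0-1)\,\mathrm{disc}(\mathbf T)$. Then the division algebra over $\Q(C)$ with class $\alpha$ has degree $P$. It becomes a cyclic algebra over $K(C)$, for every imaginary quadratic field $K$ in which the primes dividing $2N_0P$ split.
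\end{theoremC}

Here is an outline of the proof for $P=p^n$. Lift $X$ to a Selmer class $c$, and let $A'$ be the kernel of the trace $\mathrm{Res}_{L/K}A\to A$. As in the theory of visibility \cite{AS}, $X$ splits over $L$ if $c$ comes from a point of $A'(K)$. We therefore need $L$ such that the Selmer group of $A'$ contains $c$ and is as small as possible, and such that the Heegner points attached to all the non-trivial characters of $\Gal(L/K)$ are non-zero. The difficulty is the second requirement. The Kolyvagin classes may all be divisible by $p$, so a congruence modulo $p$ cannot give it.

We get around this in three steps. First, we replace each auxiliary prime by a long list of \emph{twins}, any odd number of which have the same effect on the Selmer group as the original prime (Section \ref{secsel}). This yields admissible characters $\chi_U$ indexed by the subsets $U\subset\{1,\dots,t\}$ of odd size. Second, the normalised derived classes twisted by $\chi_U$ vary, modulo a fixed power of $p$, as a polynomial of bounded degree in $U$. Kolyvagin's conjecture makes this polynomial non-zero, so it cannot vanish at all odd $U$ (Section \ref{secnv}). Third, a converse theorem for ring class characters passes from the derived class to the Heegner point itself (Section \ref{secswap}).

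The use of many auxiliary primes to propagate non-vanishing to characters of fixed order is an idea of Kriz--Nordentoft \cite{KN}. The fact about odd subsets goes back to Smolensky \cite{Sm}. The exchange of primes in Section \ref{secswap} adapts arguments of Kolyvagin \cite{Ko} and McCallum \cite{Mc}.

\subsection*{Conventions}
We fix $\bar\Q\subset\mathbf C$ and write $\tau$ for complex conjugation. Superscripts $\pm$ denote eigenspaces for $\tau$. For $m$ squarefree, $\nu(m)$ is the number of its prime factors. In Sections \ref{secheeg}--\ref{secnv}, $p$ is a prime satisfying Hypothesis \ref{hyp} and $K$ is an imaginary quadratic field in which the primes dividing $2Np$ split. In particular $\cO_K^\times=\{\pm1\}$.

\section{Heegner points and Kolyvagin classes}\label{secheeg}

Fix a prime $\p\mid p$ of $\cO_F$; it belongs to one of the forms $f_i$. Let $\cO$ be the completion of $\cO_F$ at $\p$, and $\F=\cO/p$. Put $T=T_\p A$ and $W=A[\p^\infty]$, and let $a_\ell\in\cO$ be the $\ell$-th coefficient of $f_i$. The determinant gives a perfect alternating pairing $e:T\times T\to\cO(1)$.

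The group $\SL_2(\cO_F\otimes\Z_p)$ is topologically perfect, because $p\ges5$. It is therefore contained in the image of $G_{K'}$ for every finite solvable Galois extension $K'/\Q$. In particular $A(K')[p]=0$.

\subsection{Twists}
Let $d$ be a squarefree product of primes inert in $K$, and $K[d]$ the ring class field of conductor $d$. Then $\Gal(K[d]/K[1])=\prod_{\ell\mid d}G_\ell$, where $G_\ell=\langle\sigma_\ell\rangle$ is the inertia group at $\ell$ and has order $\ell+1$. An inert prime not dividing $d$ splits completely in $K[d]/K$.

Let $\chi$ be a character of $\Gal(K[d]/K)$ of $p$-power order and of conductor $d$. Let $\zeta$ generate its image. The ring $S=\cO[\zeta]$ is a discrete valuation ring with residue field $\F$. As uniformiser take $\pi=p$ if $\chi=1$, and $\pi=\zeta-\zeta^{-1}$ otherwise. Let $A_\chi/K$ be the twist of $A\otimes_\Z\Z[\zeta]$ by $\chi$, and put
\[
W_\chi=A_\chi[\p^\infty]=W\otimes_\cO S .
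\]
Let $\tau$ act on $S$ by the $\cO$-linear involution $\iota:\zeta\mapsto\zeta^{-1}$. This extends the action of $G_K$ on $W_\chi$ to a semilinear action of $G_\Q$. As a $G_K$-module $W_\chi[\pi]\cong W[p]$, so that $H^1(K,W_\chi[\pi^j])=H^1(K,W_\chi)[\pi^j]$ for all $j$.

\subsection{Local conditions}
A class in $H^1(K_v,W_\chi[\pi^j])$ is \emph{finite} if it dies in $H^1(K_v,A_\chi)$. The classes which are finite everywhere form the $\pi^j$-torsion of the usual Selmer group $\Sel(K,W_\chi)$.

A prime $\ell$ is \emph{$M$-deep} if it is inert in $K$ and $\ell+1\equiv a_\ell\equiv0\pmod{p^M\cO}$. Suppose this holds, that $\ell\nmid d$, and that $\pi^j\mid p^M$. Then $G_{K_\ell}$ acts trivially on $W_\chi[\pi^j]$, and
\[
H^1(K_\ell,W_\chi[\pi^j])=H^1_{\mathrm{fin}}\oplus H^1_{\mathrm{tr}} .
\]
The finite part consists of the unramified homomorphisms. The \emph{transverse} part is $\Hom(G_\ell,W_\chi[\pi^j])$, the group of classes split by the completion of $K[\ell]$. Each is isomorphic to $W_\chi[\pi^j]$.

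If $\delta$ generates the inverse different of $S/\Z_p$, then $(x\otimes s,y\otimes s')\mapsto\mathrm{Tr}_{S/\Z_p}(\delta\, e(x,y)\,s\,\iota(s'))$ is a perfect $G_K$-equivariant pairing on $T\otimes S$. It makes each $W_\chi[\pi^j]$ self-dual, with $s$ adjoint to $\iota(s)$. The finite and the transverse conditions are their own orthogonal complements under the local Tate pairings (see \cite[\S3]{BK} and \cite[\S1.1]{Ho}). We use Poitou--Tate duality \cite[Theorem 2.3.4]{MR} in the following form.
\begin{itemize}
\item[(D)] Let $\Sigma$ be a finite set of primes. Outside $\Sigma$ impose the transverse condition at finitely many $M$-deep primes not dividing $d$, and the finite condition elsewhere. The image of the resulting subgroup of $H^1(K,W_\chi[\pi^j])$ in $\bigoplus_{v\in\Sigma}H^1(K_v,W_\chi[\pi^j])$ is its own orthogonal complement.
\end{itemize}

\subsection{Derived classes}
For a field $H$ put $\cA(H)=A(H)\otimes_{\cO_F}\cO$. The $\cO$-module $\cA(K[m])$ is free of finite rank. Choose a generator of the free rank one $\cO$-module $\Hom_\Q(J_0(N_i),A_i)\otimes_{\cO_{F_i}}\cO$. For $m$ a squarefree product of inert primes, let $y_m\in\cA(K[m])$ be the image of $(x_m)-(\infty)$, where $(x_m)$ is the standard system of Heegner points on $X_0(N_i)$. We recall three properties.
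\begin{itemize}
\item[(H1)] $\mathrm{Tr}_{K[m\ell]/K[m]}\,y_{m\ell}=a_\ell\, y_m$.
\item[(H2)] Modulo every prime above $\ell$ one has $y_{m\ell}\equiv\Phi y_m$, where $\Phi$ is the Frobenius endomorphism of $A_{\F_\ell}$.
\item[(H3)] At every prime dividing $N$, $y_m$ lies in the identity component of the N\'eron model.
\end{itemize}
The first two are \cite[Proposition 3.7]{Gr}. The third holds up to a rational torsion point by \cite[III.3.1]{GZ} (cf.\ the proof of \cite[Proposition 6.2]{Gr}), and such a point vanishes in $\cA(\Q)$.

Let $m$ be a squarefree product of $M$-deep primes not dividing $d$. Put $\mathrm N_\ell=\sum_{\sigma\in G_\ell}\sigma$, $D_\ell=\sum_{j=1}^{\ell}j\sigma_\ell^j$ and $D_m=\prod_{\ell\mid m}D_\ell$, so that
\begin{equation}\label{eqD}
(\sigma_\ell-1)D_\ell=\ell+1-\mathrm N_\ell .
\end{equation}
By (H1), the point $z=D_my_{dm}$ is fixed by $\Gal(K[dm]/K[d])$ modulo $p^M\cA(K[dm])$. Choose $Q\in\cA(\bar\Q)$ with $p^MQ=z$. Let $k_m\in H^1(K[d],W[p^M])$ be the class of the cocycle
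\begin{equation}\label{eqcocycle}
\gamma\longmapsto(\gamma-1)Q-\frac{(\gamma-1)z}{p^M},
\end{equation}
the division being performed in $\cA(K[dm])$. Define
\[
\kappa_m^\chi=\mathrm{cores}_{K[d]/K}(k_m\otimes1)\in H^1(K,W_\chi[p^M]).
\]
Restriction to $K[dm]$ is injective, and it sends $\kappa^\chi_m$ to the Kummer class of
\[
z_m^\chi=\sum_{g}\chi(g)\,gD_my_{dm}\in\cA(K[dm])\otimes_\cO S .
\]
Here $g$ runs over lifts of the elements of $\Gal(K[d]/K)$. Write $y_\chi=z_1^\chi$. For $\chi=1$ we omit the superscript. For $\mu\les M$ we say that $\kappa_m$ is \emph{non-zero modulo $p^\mu$} if $z_m\notin p^\mu\cA(K[m])$.

The next result is standard (cf.\ \cite{Gr,Mc,BD90}). We include the proof because we need it without error terms.

\begin{proposition}\label{propKS}
The class $\kappa_m^\chi$ is finite at every $v\nmid m$ and transverse at every $\ell\mid m$. For $\ell\mid m$ there is an $S$-linear isomorphism $H^1_{\mathrm{fin}}\to H^1_{\mathrm{tr}}$ sending $\loc_\ell\,\kappa^\chi_{m/\ell}$ to $\loc_\ell\,\kappa^\chi_m$.
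\end{proposition}

\begin{proof}
The image of $k_m$ in the cohomology of $A$ is inflated from the cocycle $\gamma\mapsto-(\gamma-1)z/p^M$ on $\Gal(K[dm]/K[d])$. By \eqref{eqD} and (H1), its values are $\cO$-linear combinations of conjugates of Heegner points. At a prime not dividing $m$, the extension is unramified and these values lie in the identity component by (H3). Lang's theorem shows that $k_m$ is finite there. Corestriction preserves finiteness.

Let $\ell\mid m$, fix a prime of $\bar\Q$ above it, and denote reduction by a tilde. As $G_\ell$ acts trivially on reductions, $\tilde z$ is $\ell(\ell+1)/2$ times a point over $\F_{\ell^2}$. Hence $z$ is divisible by $p^M$ over the completion of $K[dm]$, which is that of $K[\ell]$. So $k_m$ is transverse.

Put $z'=D_{m/\ell}y_{dm/\ell}$ and identify $W$ with its reduction. By \eqref{eqcocycle} and the relation $\Phi^2-a_\ell\Phi+\ell=0$, the value of $k_{m/\ell}$ on the Frobenius of $K_\ell$ is
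\[
\frac{a_\ell\Phi-(\ell+1)}{p^M}\,\tilde z' .
\]
By \eqref{eqD}, \eqref{eqcocycle}, (H1) and (H2), the value of $k_m$ on an element of inertia lifting $\sigma_\ell$ is
\[
\frac{a_\ell-(\ell+1)\Phi}{p^M}\,\tilde z' .
\]
Since $\Phi^2\tilde z'=\tilde z'$, the second value is $\Phi$ applied to the first. The same computation applies to every conjugate of $k_m$ under $\Gal(K[d]/K)$. Since $\ell$ splits completely in $K[d]/K$, the assertions follow by summing over the conjugates with the weights $\chi(g)$.
\end{proof}

\subsection{Kolyvagin's conjecture}
The following theorem is the only non-vanishing result that we quote.

\begin{theo}[Sweeting]\label{thSw}\hfill
\begin{enumerate}
\item There are $\mu\ges1$ and a squarefree product $m_0$ of $\mu$-deep primes such that $\kappa_{m_0}$ is non-zero modulo $p^\mu$.
\item The $\cO$-corank of $\Sel(K,W)$ is odd.
\end{enumerate}
\end{theo}

These are Theorem A and Corollary B of \cite{Sw}, in the case $N^-=1$. For $p\ges5$ split in $K$ and prime to the level, the hypotheses there are the following. The module $W[p]$ must be absolutely irreducible, and the image of $G_K$ must contain a non-trivial scalar. If $a_p\notin\cO^\times$, it suffices in addition that some prime divides $N_i$ exactly once and that the image on $T$ contains $\SL_2(\Z_p)$. All of this follows from Hypothesis \ref{hyp}.

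The quotient of $\Sel(K,W)$ by its maximal divisible subgroup carries a perfect alternating pairing for which $\cO$ is self-adjoint \cite{Fl}. Part (2) therefore gives
\begin{equation}\label{eqodd}
\dim_\F\Sel(K,W)[p]\equiv1\pmod 2 .
\end{equation}

\section{Good primes}\label{secgood}

From now on fix $n\ges1$, and a finite $\tau$-stable set $\sV$ of primes of $K$ containing those above $Np$.

\begin{definition}
A prime $q$ is \emph{$M$-good for $\p$} if the following conditions hold.
\begin{enumerate}
\item It is $M$-deep for $\p$.
\item The Hecke eigenvalue $a_q$ is a unit at every prime $\p'\neq\p$ of $\cO_F$ above $p$.
\item There is a character $\chi_q:\Gal(K[q]/K)\to\mu_{p^n}$ which is surjective on $G_q$ and trivial on the decomposition groups at $\sV$.
\end{enumerate}
\end{definition}

If $q$ is good for $\p$ and $\p'\neq\p$, then $\det(1-\mathrm{Frob}_q^2)=(q+1)^2-a_q^2$ is a unit at $\p'$. By local duality and the Euler characteristic formula,
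\begin{equation}\label{eqsilent}
H^1(K_q,A[\p'^{\,j}])=0\qquad\text{for all } j .
\end{equation}

Let $C\subset H^1(K,W_\chi[p^M])$ be a finite $\tau$-stable $S$-submodule. Call a map $\varphi:C\to W_\chi[p^M]$ \emph{equivariant} if it is $S$-linear and commutes with $\tau$. An equivariant map on a $\tau$-stable submodule of $C$ extends to $C$. Indeed $S/p^M$ is self-injective, so there is a linear extension $\psi$, and one takes $(\psi+\tau\psi\tau)/2$.

\begin{lemma}\label{lemcheb}
Let $\varphi:C\to W_\chi[p^M]$ be equivariant and let $M'\ges M$. There are infinitely many primes $q$ which are $M'$-good for $\p$, at which $C$ is unramified, and for which $x(\mathrm{Frob}_q^2)=\varphi(x)$ for all $x\in C$, for a suitable choice of $\mathrm{Frob}_q\in G_\Q$.
\end{lemma}

We say that such a prime \emph{realises} $\varphi$.

\begin{proof}
We may assume $M'\ges n$. Let $\mathscr U$ be the group of $a\in K^\times$ whose valuation at every prime outside $\sV$ is divisible by $p^n$. It is finite modulo $p^n$-th powers. Hence $K'=K[d](\mu_{p^{M'}},\mathscr U^{1/p^n})$ is a finite solvable Galois extension of $\Q$. Put $H=K'(A[p^{M'}])$.

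For $\gamma\in G_K$ acting trivially on $W_\chi[p^M]$, let $\ev_\gamma\in\Hom_S(C,W_\chi[p^M])$ be evaluation at $\gamma$. We claim that $\ev$ is surjective on $G_H$. The group $\Gal(H/K')$ contains an element acting as $-1$ on $A[p^{M'}]$. This element is central in $\Gal(H/K)$, so the restriction of $C$ to $G_H$ is injective. The image of $\Z_p[G_K]$ in $\mathrm{End}_S(T\otimes S)$ contains $\mathrm M_2(\cO)$, by Hypothesis \ref{hyp}(2). It then contains $\zeta$, so it is $\mathrm M_2(S)$. Thus $\ev(G_H)$ is an $\mathrm M_2(S)$-submodule, that is, of the form $Y\oplus Y$ with $Y\subset\Hom_S(C,S/p^M)$. No non-zero element of $C$ is killed by $Y$. Hence $Y$ is the whole dual of $C$, which proves the claim.

Choose $g\in G_{K'}$ acting trivially on $T$, and acting as $\mathrm{diag}(2,1/2)$ in an eigenbasis for $\tau$ on $T_{\p'}A$ for $\p'\neq\p$. Put $\tau'=\tau g$. For $h\in G_H$ one has
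\[
\ev_{(\tau'h)^2}=\ev_{\tau'^2}+\ev_h+\tau\,\ev_h\,\tau ,
\]
and $\ev_{\tau'^2}$ is equivariant. So we can choose $h$ with $\ev_{(\tau'h)^2}=\varphi$. Let $q$ be an unramified prime whose Frobenius agrees with $\tau'h$ on the extension of $H$ cut out by $C$. Its determinant is $-1$ modulo $p^{M'}$. Its trace is $0$ modulo $p^{M'}$ at $\p$, and $\pm3/2$ modulo $p$ at $\p'\neq\p$. This gives conditions (1) and (2).

It remains to construct $\chi_q$. Let $J$ be the idele group of $K$. Let $J_0$ be the subgroup generated by $J^{p^n}$, the unit ideles, and the $K_v^\times$ for $v\in\sV\cup\{\infty\}$. Choose a surjection $(\cO_K/q)^\times/\F_q^\times\to\mu_{p^n}$. It defines a character $\omega$ of $J_0/J^{p^n}$ depending only on the component at $q$. The prime $q\cO_K$ splits completely in $K'$, so $\omega$ is trivial on $J_0\cap K^\times=\mathscr U$. Hence $\omega$ extends to a character of $J/K^\times J^{p^n}$. Then $\chi_q=\omega/\omega^\tau$ is a ring class character of conductor $q$. It is trivial at $\sV$ and equals $\omega^2$ on the units at $q$.
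\end{proof}

\section{Exchanging primes}\label{secswap}

Let $\chi$ be as in Section \ref{secheeg}. In this section $m$ denotes a squarefree product of $M$-deep primes not dividing $d$. Put $\epsilon=0$ if $\chi=1$ and $\epsilon=2$ otherwise.

\begin{lemma}\label{lemswap}
Let $\ell\mid m$, let $x\in H^1(K,W_\chi[p^M])$ and let $M'\ges M$. There are infinitely many $M'$-deep primes $\ell'$ with the following properties.
\begin{enumerate}
\item The map $\loc_{\ell'}$ is injective on $Sx$.
\item If $s\in S$ kills $\kappa^\chi_{m\ell'/\ell}$, then $\pi^\epsilon s$ kills $\loc_{\ell'}\,\kappa_m^\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subset H^1(K,W_\chi[p^M])$ consist of the classes which are finite outside $m$ and transverse at the primes dividing $m/\ell$. Let $E_0$ be the kernel of $\loc_\ell$ on $E$. Let $C$ be a finite $\tau$-stable submodule containing $E$ and $x$.

\emph{Step 1.} The module $E$ contains a free $S/p^M$-submodule with basis $b_1,b_2$. If $\chi=1$ we can take $b_1\in E^+$ and $b_2\in E^-$.

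By (D), $E[\pi^j]/E_0[\pi^j]$ has length $2j$ whenever $\pi^j\mid p^M$. Apply this to the largest such $j$ and to $j-1$. It follows that $E[\pi^j]/E[\pi^{j-1}]$ has length at least $2$, which is the first assertion. If $\chi=1$ the local pairing is $\tau$-invariant. So $E[p^j]^\pm/E_0[p^j]^\pm$ has length $j$, and the same argument applies to each eigenspace.

\emph{Step 2.} Fix a basis of $W_\chi[p^M]$, and for a linear map $\varphi$ on $C$ put $\det\varphi=\det(\varphi(b_1),\varphi(b_2))$. There is an equivariant $\varphi_1$ such that $\det\varphi_1$ divides $\pi^\epsilon$.

If $\chi=1$, send $b_1$ and $b_2$ to generators of $W[p^M]^+$ and $W[p^M]^-$. Otherwise choose a linear map $\psi$ with $\det\psi=1$, and write $\psi=\psi_++\psi_-$ with $\tau\psi_\pm\tau=\pm\psi_\pm$. Since $\iota(\pi)=-\pi$, both $\psi_+$ and $\pi\psi_-$ are equivariant. The quadratic form $(u,u')\mapsto\det(u\psi_++u'\pi\psi_-)$ takes the value $\pi^2$ at $(\pi,1)$. So one of its coefficients divides $\pi^2$, and hence so does its value at $(1,0)$, $(0,1)$ or $(1,1)$.

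\emph{Step 3.} There is an equivariant $\varphi$ which is injective on $Sx$ and such that $\det\varphi$ divides $\pi^\epsilon$.

We may assume $x\ne0$. Let $x_0$ generate $(Sx)[\pi]$. Both eigenspaces of $\tau$ on $W_\chi[\pi]$ are non-zero. So some equivariant map on $C[\pi]$ is non-zero at $x_0$; extend it to $\varphi_2$ on $C$. Consider $\varphi_1+u\varphi_2$ for $0\les u<p$. It kills $x_0$ for at most one $u$. Its determinant is a polynomial in $u$ of degree at most two whose constant term divides $\pi^\epsilon$, so it fails to divide $\pi^\epsilon$ for at most two $u$. As $p\ges5$, a suitable $u$ exists.

\emph{Step 4.} Let $\ell'\nmid dm$ be an $M'$-deep prime realising $\varphi$. Then (1) holds, and $\loc_{\ell'}E\supset\pi^\epsilon H^1_{\mathrm{fin}}$. Suppose that $s$ kills $\kappa^\chi_{m\ell'/\ell}$. By Proposition \ref{propKS}, the class $s\kappa^\chi_{m\ell'}$ is trivial at $\ell$, and is locally orthogonal to $E$ at all places other than $\ell'$. By global reciprocity it is orthogonal to $E$ at $\ell'$ too. It is transverse at $\ell'$, so $\pi^\epsilon s\,\loc_{\ell'}\kappa^\chi_{m\ell'}=0$. Another application of Proposition \ref{propKS} gives (2).
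\end{proof}

The first consequence is a converse theorem for $\chi$.

\begin{proposition}\label{propconv}
Assume that $\dim_\F\Sel(K,W_\chi)[\pi]\les1$ and that $y_\chi=0$. Then $\pi^{2\nu(m)}\kappa_m^\chi=0$ for every $m$.
\end{proposition}

\begin{proof}
We use induction on $\nu=\nu(m)$, the case $\nu=0$ being the assumption. Let $\nu\ges1$ and $s=\pi^{2\nu-2}$. The module $\Sel(K,W_\chi)[p^M]$ is cyclic; let $x$ generate it. Let $m'$ be any product of $\nu$ distinct $M$-deep primes not dividing $d$. By Proposition \ref{propKS} and the induction hypothesis, $s\kappa^\chi_{m'}$ is locally trivial at the primes dividing $m'$. Hence it lies in $Sx$.

Choose $\ell\mid m$, and take $\ell'$ as in Lemma \ref{lemswap}. The class $s\kappa^\chi_{m\ell'/\ell}$ lies in $Sx$ and is trivial at $\ell'$, so it is zero. The lemma then shows that $\pi^2s\kappa_m^\chi$ is trivial at $\ell'$. This class also lies in $Sx$, so it is zero.
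\end{proof}

We next take $\chi=1$. Let $\mu$ and $m_0$ be as in Theorem \ref{thSw}, and let $M\ges\mu$. Call $m$ \emph{active} if $\kappa_m$ is non-zero modulo $p^\mu$.

\begin{proposition}\label{propactive}\hfill
\begin{enumerate}
\item There is an active product $m$ of $\nu(m_0)$ primes which are $M$-deep.
\item Let $m$ be active and let $\varphi:C\to W[p^M]$ be equivariant. There are an $M$-deep prime $\ell$ and an $M$-good prime $q$ realising $\varphi$ such that $m\ell q$ is active.
\end{enumerate}
The new primes can be chosen outside any given finite set.
\end{proposition}

\begin{proof}
Throughout the proof we form the derived classes with coefficients in $W[p^\mu]$.

(1) Apply Lemma \ref{lemswap} to $\ell\mid m_0$ and $x=\kappa_{m_0}$, with $(\mu,M)$ in place of $(M,M')$. Since $\epsilon=0$, we get an $M$-deep $\ell'$ with $\kappa_{m_0\ell'/\ell}\neq0$. Repeat this for each prime factor of $m_0$.

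(2) Lemma \ref{lemcheb} provides an $M$-deep prime $\ell$ at which $C$ is unramified and $\loc_\ell\,\kappa_m\neq0$. Then $x=\kappa_{m\ell}$ is ramified at $\ell$. View $x$ in $H^1(K,W[p^M])$. One of its eigencomponents $x^\pm$, say $x'$, does not lie in $C$. Put $C'=C+\cO x^++\cO x^-$. Some equivariant map on $C'$ kills $C$ but not $x'$. Adding it if necessary to an extension of $\varphi$, we obtain an equivariant extension of $\varphi$ to $C'$ which is non-zero at $x'$, hence at $x$. If $q$ realises this extension, then $\loc_q\,\kappa_{m\ell}\neq0$, and so $\kappa_{m\ell q}\neq0$.
\end{proof}

\section{Selmer groups}\label{secsel}

Fix a non-zero class $c\in\Sel(K,W)[p^n]^+$, and let $\bar c$ generate $(\cO c)[p]$. Assume $M\ges\max(\mu,n+1)$. Call a prime \emph{$c$-good} if it is $M$-good for $\p$ and $c$ is locally trivial there.

For a finite set $\Sigma$ of $c$-good primes, let $\Sel(\Sigma)\subset H^1(K,W[p])$ be the group of classes which are transverse at $\Sigma$ and finite elsewhere. It contains $\bar c$.

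The local pairing on $H^1(K_q,W[p])$ induced by $e$ is $\F$-bilinear, symmetric and $\tau$-invariant. For $q$ deep, each eigenspace $H^1(K_q,W[p])^\pm$ is thus a hyperbolic plane. Its only isotropic lines are the finite and the transverse one. Fix isomorphisms $W[p]^\pm\cong\F$. On each plane let $\alpha_q$ be the value of the finite component at $\mathrm{Frob}_q^2$. Let $\beta_q$ be the coordinate on the transverse component for which the pairing is $\alpha_q\beta_q'+\beta_q\alpha_q'$.

\subsection{Reduction to dimension one}
The following argument is familiar from \cite{MR,Ho}; the only addition is that $c$ is kept locally trivial.

\begin{lemma}\label{lemcore}
There is a non-empty set $\Sigma_0$ of at most $2+\dim\Sel(\emptyset)$ $c$-good primes with $\Sel(\Sigma_0)=\F\bar c$.
\end{lemma}

\begin{proof}
Let $q\notin\Sigma$ be $c$-good, and relax the condition at $q$ in $\Sel(\Sigma)^\pm$. By (D), the image of the resulting group in $H^1(K_q,W[p])^\pm$ is an isotropic line. If $\loc_q\Sel(\Sigma)^\pm\neq0$ it is the finite line, and adding $q$ to $\Sigma$ lowers $\dim\Sel(\Sigma)^\pm$ by one. Otherwise it is the transverse line, and the dimension goes up by one. By \eqref{eqodd}, the total dimension is always odd.

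Start with a prime realising the zero map on $\Sel(\emptyset)+\cO c$. Given $\Sigma$, put $r^\pm=\dim\Sel(\Sigma)^\pm$ and suppose $r^++r^->1$. Note that $\Sel(\Sigma)\cap\cO c=\F\bar c$. So there is an equivariant map on $\Sel(\Sigma)+\cO c$ which kills $c$, is non-zero on $\Sel(\Sigma)^+$ if $r^+\ges2$, and is non-zero on $\Sel(\Sigma)^-$ if $r^-\ges1$. Add to $\Sigma$ a prime realising it. If both inequalities hold, $r^++r^-$ drops by two. Otherwise $r^+=1$ and $r^-\ges2$, or $r^+\ges3$ and $r^-=0$. Then $r^++r^-$ is unchanged, and both inequalities hold at the next step.
\end{proof}

\subsection{Twin primes}

\begin{lemma}\label{lemtwin}
Let $\Sigma$ be a finite set of $c$-good primes, let $q_1\in\Sigma$ and let $t\ges2$. There are distinct $c$-good primes $q_2,\dots,q_t\notin\Sigma$ such that
\[
\dim\Sel\big(\Sigma'\cup\{q_i:i\in U\}\big)=\dim\Sel\big(\Sigma'\cup\{q_1\}\big)
\]
for every $\Sigma'\subset\Sigma\setminus\{q_1\}$ and every subset $U\subset\{1,\dots,t\}$ of odd size.
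\end{lemma}

\begin{proof}
Write $\alpha_i,\beta_i$ for the coordinates at $q_i$. Put $\Sigma_i=\Sigma\cup\{q_2,\dots,q_i\}$, and let $Y_i\subset H^1(K,W[p])$ be the group of classes which are finite outside $\Sigma_i$. Having chosen $q_i$, choose a $c$-good prime $q_{i+1}$ with
\begin{equation}\label{eqtwin}
\alpha_{i+1}=\alpha_i+\beta_i\qquad\text{on } Y_i^+\text{ and on }Y_i^- .
\end{equation}
Lemma \ref{lemcheb} allows this, because $\alpha_i+\beta_i$ vanishes on $Y_i\cap\cO c=\F\bar c$. We now work in one eigenspace and omit it from the notation.

On $Y_{i+1}$ the kernel of $\beta_{i+1}$ is $Y_i$. So \eqref{eqtwin} gives $\alpha_{i+1}-\alpha_i-\beta_i=\gamma\beta_{i+1}$ on $Y_{i+1}$, for some $\gamma\in\F$. Consider the element of $\bigoplus_{q\in\Sigma_{i+1}}H^1(K_q,W[p])$ with
\[
(\alpha_i,\beta_i)=(-1,-1),\qquad(\alpha_{i+1},\beta_{i+1})=(-\gamma,1),
\]
and with all other components zero. We have just seen that it is orthogonal to $Y_{i+1}$. By (D) it is the localisation of a class $e_i\in Y_{i+1}$. It is therefore isotropic, which forces $\gamma=1$. By \eqref{eqtwin}, $e_i$ is then trivial at $q_{i+2},\dots,q_t$ as well. Since $\beta_{i+1}(e_i)=1$, we have
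\[
Y_t=Y_1\oplus\F e_1\oplus\dots\oplus\F e_{t-1}.
\]

Put $u_0=\alpha_1-\beta_1$, and $u_i=\alpha_i+\beta_i$ for $1\les i\les t$. Evaluating on $Y_1$ and on the $e_j$ shows that $u_{i-1}=\alpha_i-\beta_i$ on $Y_t$ for every $i$. A class in $Y_t$ is therefore finite at $q_i$ if and only if $u_i=u_{i-1}$, and transverse at $q_i$ if and only if $u_i=-u_{i-1}$. Moreover $u_i(e_i)=-2$, and $u_j(e_i)=0$ for $j\neq i$.

Let $x\in Y_1$. Adding a combination of the $e_i$ to $x$ changes $u_1,\dots,u_{t-1}$ arbitrarily. It changes neither $u_0$, nor $u_t$, nor the localisations at $\Sigma\setminus\{q_1\}$. So there is a combination making $x$ transverse at the $q_i$ with $i\in U$, and finite at the other $q_i$, if and only if $u_t(x)=(-1)^{|U|}u_0(x)$; and it is then unique. Now $u_t(x)=\alpha_1(x)+\beta_1(x)$. For $|U|$ odd the condition reads $\alpha_1(x)=0$, which says that $x$ is transverse at $q_1$. Hence the projection $Y_t\to Y_1$ identifies the two Selmer groups in the statement.
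\end{proof}

\begin{proposition}\label{propblocks}
Let $t\ges2$. There is an integer $\nu$, independent of $M$, with the following property. One can find disjoint non-empty sets $B_1,\dots,B_t$ of $c$-good primes, and an active product $m$ of at most $\nu$ $M$-deep primes, such that:
\begin{enumerate}
\item every prime in $B_1\cup\dots\cup B_t$ divides $m$;
\item $\Sel\big(\bigcup_{j\in U}B_j\big)=\F\bar c$ for every $U\subset\{1,\dots,t\}$ of odd size.
\end{enumerate}
The integer $m$ can be taken prime to any given positive integer.
\end{proposition}

\begin{proof}
Let $\Sigma_0=\{q_{1,1},\dots,q_{b,1}\}$ be as in Lemma \ref{lemcore}. For $s=1,\dots,b$ in turn, apply Lemma \ref{lemtwin} to $q_{s,1}$ and to the set of all $q_{s',j}$ chosen so far. This gives primes $q_{s,2},\dots,q_{s,t}$. Put $B_j=\{q_{1,j},\dots,q_{b,j}\}$. For $U$ of odd size, we may replace $\{q_{s,j}:j\in U\}$ by $\{q_{s,1}\}$ for $s=b,b-1,\dots,1$ without changing the dimension of the Selmer group. This proves (2).

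In both lemmas, each new prime is only required to be good and to realise a given equivariant map. So we can start from the active integer of Proposition \ref{propactive}(1), and choose each of the $bt$ primes by Proposition \ref{propactive}(2). The result is an active $m$ satisfying (1), with $\nu(m)\les\nu(m_0)+2t\,(2+\dim\Sel(\emptyset))$.
\end{proof}

\subsection{A control lemma}\label{seccontrol}
Let $\chi$ be a product of characters $\chi_q$, taken over a set $\Sigma$ of $c$-good primes together with finitely many primes which are good for primes $\p'\neq\p$. Assume $\Sigma\neq\emptyset$. Then $\chi$ cuts out a cyclic extension $L/K$ of degree $p^n$, totally ramified at these primes and totally split at $\sV$.

Fix a generator $\sigma$ of $\Gal(L/K)$. Let $h\neq1$ be a monic divisor of $(x^{p^n}-1)/(x-1)$ in $\Z[x]$. Let $A_h/K$ be the twist of $A\otimes\Z[x]/(h)$ in which $\sigma$ acts as $x$. The ring $\cO[x]/(h)$ is local, with maximal ideal $\m=(p,x-1)$, and it acts on $W_h=A_h[\p^\infty]$. If $h$ is a cyclotomic polynomial, then $A_h$ is the variety $A_\psi$ for a power $\psi$ of $\chi$.

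\begin{lemma}\label{lemcontrol}
The group $\Sel(K,W_h)[\m]$ embeds in $\Sel(\Sigma)$.
\end{lemma}

\begin{proof}
We have $W_h[p]=W[p]\otimes\F[x]/(x-1)^{\deg h}$. So $W_h[\m]\cong W[p]$, and no subquotient of $W_h$ has non-zero $G_K$-invariants. Hence $H^1(K,W_h)[\m]=H^1(K,W[p])$. Let $\xi$ be a class in this group which lies in $\Sel(K,W_h)$.

If $v\mid Np$, then $A_h$ is a power of $A$ over $K_v$, and $W_h[\m]$ is the $\p$-torsion of a direct factor $A$. So $\xi$ is finite at $v$. At every other prime $v$, the class $\xi$ is locally of the form $\gamma\mapsto(\gamma-1)w$ with $w\in W_h$. If $v$ is unramified in $L$, this shows that $\xi$ is unramified, hence finite. If $v$ is good for some $\p'\neq\p$, there is nothing to check, by \eqref{eqsilent}.

Finally let $v=q\in\Sigma$. Taking for $\gamma$ an element of inertia which lifts $\sigma$, we find $p(x-1)w=0$. As $x-1$ divides $p^n$ in $\Z[x]/(h)$, we get $p^{n+1}w=0$. Since $M>n$, the point $w$ is rational over the completion of $K[q]$. So $\xi$ is transverse at $q$.
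\end{proof}

\section{Non-vanishing of Heegner points}\label{secnv}

We now consider all the primes of $\cO_F$ above $p$ together. Let $c=(c_\p)$ be a non-zero element of $\Sel(K,A[p^\infty])[p^n]^+$, and let $\Pi$ be the set of $\p$ with $c_\p\neq0$. Objects attached to $\p$ are given a subscript when necessary.

\begin{theo}\label{thnv}
There is a ring class character $\chi$ of order $p^n$, trivial on the decomposition groups at $\sV$ and ramified at some prime, such that the following hold for every $\p\in\Pi$.
\begin{enumerate}
\item The class $c_\p$ is locally trivial at the primes where $\chi$ ramifies.
\item With the notation of Section \ref{seccontrol}, $\dim_\F\Sel(K,W_h)[\m]\les1$ for every $h$.
\item The point $y_\psi$ attached to $\p$ is non-zero for $\psi=\chi^{p^i}$, $0\les i<n$.
\end{enumerate}
\end{theo}

\begin{proof}
Embed the rings $\cO_\p[\mu_{p^n}]$ in $\bar\Z_p$, and let $\mathrm{ord}$ be the valuation with $\mathrm{ord}(p)=1$. Put $\varpi=\zeta_{p^n}-1$. Choose an integer $k\ges1$ with
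\[
k\cdot\mathrm{ord}(\varpi)\ges n\sum_{\p\in\Pi}\mu_\p ,
\]
and put $t=2k$. Let $\nu$ be the largest of the integers given by Proposition \ref{propblocks} for $t$ and the classes $c_\p$. It does not depend on $M$. So we may now fix $M$ with
\[
M\ges k+2\nu,\qquad M>n,\qquad M\ges\mu_\p\quad(\p\in\Pi).
\]
Let $B_{\p,j}$ and $m_\p$ be given by that proposition, with the $m_\p$ pairwise coprime. Put
\[
\chi_j=\prod_{\p\in\Pi}\ \prod_{q\in B_{\p,j}}\chi_q,\qquad\chi_U=\prod_{j\in U}\chi_j\quad\big(U\subset\{1,\dots,t\}\big).
\]
Let $d_U$ be the product of the primes occurring in $\chi_U$. It is the conductor of $\chi_U^{p^i}$ for all $i<n$. If $|U|$ is odd, then $\chi_U$ satisfies (1) by construction and \eqref{eqsilent}. It satisfies (2) by Proposition \ref{propblocks} and Lemma \ref{lemcontrol}. We show that some $U$ of odd size also satisfies (3).

\emph{Step 1.} We interpolate the derived points by one element of a group ring.

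Fix $\p\in\Pi$ and write $m=m_\p$. Let $d'$ be the product of the primes in the sets $B_{\p',j}$ with $\p'\neq\p$. Put $\cG=\Gal(K[md']/K)$ and $y=y_{md'}$. Since $m$ is active and $A(K[md'])[p]=0$, the point $z_m$ is not divisible by $p^{\mu_\p}$ in $\cA(K[md'])$. So there is an $\cO$-linear form $\lambda$ on this module with $\mathrm{ord}\,\lambda(z_m)<\mu_\p$. Define an $\cO[\cG]$-linear map
\[
\Theta:\cA(K[md'])\longrightarrow\Lambda=(\cO/p^M)[\cG],\qquad\Theta(z)=\sum_{g\in\cG}\lambda(gz)\,g^{-1}.
\]
By (H1), $\Theta(y)$ is killed by $\mathrm N_\ell$ for every $\ell\mid m$. The ring $\Lambda$ is free over $\bigotimes_{\ell\mid m}(\cO/p^M)[G_\ell]$. In each factor the kernel of $\mathrm N_\ell$ is the ideal $(\sigma_\ell-1)$, which is a direct summand over $\cO/p^M$. Therefore there is $\theta_\p\in\cO[\cG]$ with
\[
\Theta(y)=\theta_\p\prod_{\ell\mid m}(\sigma_\ell-1)\quad\text{in }\Lambda .
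\]

Let $U$ be any subset, let $\psi=\chi_U^{p^i}$ with $i<n$, and put $m_U=m/\gcd(m,d_U)$. The primes dividing $md'/d_Um_U$ are good for other primes $\p'$, so their Hecke eigenvalues are units in $\cO$. By (H1), up to a unit and modulo $p^M$, the point $z^\psi_{m_U}$ equals $\sum_g\psi(g)\,gD_{m_U}y$. Here $g$ runs over representatives for $\cG/\prod_{\ell\mid m_U}G_\ell$. By \eqref{eqD},
\[
\Theta(D_{m_U}y)=\pm\,\theta_\p\prod_{\ell\mid m_U}\mathrm N_\ell\prod_{\ell\mid m/m_U}(\sigma_\ell-1).
\]
Multiply the coefficient of $g^{-1}$ by $\psi(g)$ and sum over the representatives. Up to a unit, this gives
\begin{equation}\label{eqinterp}
\lambda\big(z^\psi_{m_U}\big)\equiv\psi^{-1}(\theta_\p)\prod_{\ell\mid m/m_U}\big(\psi^{-1}(\sigma_\ell)-1\big)\pmod{p^M}.
\end{equation}
For $U=\emptyset$ we conclude that the augmentation of $\theta_\p$ has valuation less than $\mu_\p$.

\emph{Step 2.} Put
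\[
H(U)=\prod_{\p\in\Pi}\ \prod_{i=0}^{n-1}\chi_U^{-p^i}(\theta_\p)\in\bar\Z_p .
\]
We show that $H(U)\not\equiv0\pmod{\varpi^k}$ for some $U$ of odd size.

By Step 1 and the choice of $k$, we have $H(\emptyset)\not\equiv0\pmod{\varpi^k}$. Let $x_j=-1$ if $j\in U$ and $x_j=1$ otherwise. For every $g$,
\[
\chi_U^{-p^i}(g)=\prod_{j=1}^t\Big(1+\frac{1-x_j}{2}\big(\chi_j^{-p^i}(g)-1\big)\Big),
\]
and $\chi_j^{-p^i}(g)-1$ is divisible by $\varpi$. Hence, modulo $\varpi^k$, the function $H$ is a linear combination of squarefree monomials in $x_1,\dots,x_t$ of degree less than $k$.

Suppose that $H$ vanishes modulo $\varpi^k$ at all subsets of odd size. Then $H\equiv x_1\cdots x_t\,H$ as functions on $\{\pm1\}^t$. The right side is a combination of squarefree monomials of degree greater than $t-k=k$. As $p$ is odd, the squarefree monomials are linearly independent over $\bar\Z_p/\varpi^k$. So $H\equiv0$, a contradiction.

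\emph{Step 3.} Take $U$ as in Step 2. Let $\p\in\Pi$ and $\psi=\chi_U^{p^i}$ with $i<n$. Then $\mathrm{ord}\,\psi^{-1}(\theta_\p)<k$. Each of the other factors in \eqref{eqinterp} has valuation at most one, since $\psi$ is ramified at the primes dividing $m/m_U$. Hence
\[
\mathrm{ord}\,\lambda\big(z^\psi_{m_U}\big)<k+\nu\les M-\nu .
\]
Suppose that $y_\psi=0$. By (2), Proposition \ref{propconv} applies to $\psi$. Since $\pi^2$ divides $p$, it gives $p^\nu\kappa^\psi_{m_U}=0$. So $z^\psi_{m_U}$ is divisible by $p^{M-\nu}$, contradicting the last inequality. Thus $\chi=\chi_U$ satisfies (3).
\end{proof}

\section{Proof of Theorems A, B and C}

\subsection{Proof of Theorem B}
Assume first that $P=p^n$. Lift $X$ to the $p^n$-Selmer group of $A/\Q$, and let $c$ be the restriction of this lift to $K$. It is non-zero because $p$ is odd. Let $\sV$ contain the given finite set of primes. Let $\chi$ be as in Theorem \ref{thnv}, and let $L/K$ be the extension it cuts out. Being contained in a ring class field, $L$ is dihedral over $\Q$.

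Let $A'$ be the kernel of the trace $\mathrm{Res}_{L/K}A\to A$. It is the twist of $A$ by the augmentation ideal of $\Z[\Gal(L/K)]$. Hence $A'\cong A_h$ with $h=(x^{p^n}-1)/(x-1)$. Fix $\p\in\Pi$ and put $R=\cO[x]/(h)$.

\emph{Step 1.} We show that $\sha(A'/K)[\p^\infty]=0$.

By Theorem \ref{thnv}(2) and Nakayama's lemma, the Pontryagin dual of $\Sel(K,W_h)$ is a quotient of $R$. This dual surjects onto the dual of $\big(A'(K)\otimes_{\cO_F}\cO\big)\otimes\Q_p/\Z_p$. Since $\cO$ is unramified, $\Gal(L/K)$ has exactly $n$ non-trivial irreducible representations over $\cO[1/p]$, and they correspond to the characters $\chi^{p^i}$. By Theorem \ref{thnv}(3), each of them occurs in $\cA(L)[1/p]$. So $A'(K)\otimes_{\cO_F}\cO$ has rank at least $p^n-1$. As $R$ is free of rank $p^n-1$ over $\cO$, both surjections are isomorphisms. This proves the claim.

\emph{Step 2.} The diagonal embedding $A\to\mathrm{Res}_{L/K}A$ maps $A[p^n]$ into $A'$. We show that the image of $c_\p$ in $H^1(K,A')$ is everywhere locally trivial.

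At the primes ramified in $L$ this is Theorem \ref{thnv}(1). A prime $v\mid Np$ splits completely in $L$. So over $K_v$ the variety $A'$ is a power of $A$, and the inclusion $A[p^n]\to A'$ extends to a homomorphism $A\to A'$. The assertion at $v$ follows because $c_\p$ dies in $H^1(K_v,A)$. At the remaining primes $A'$ has good reduction and $c_\p$ is unramified, so Lang's theorem applies.

\emph{Step 3.} By Steps 1 and 2, the class $c$ dies in $H^1(K,A')$. It therefore dies in $H^1(K,\mathrm{Res}_{L/K}A)=H^1(L,A)$, where its image is the class of $X_L$. So $X(L)\neq\emptyset$.

For general $P$, apply this to each primary component of $X$ and let $L$ be the compositum of the fields obtained. It is cyclic of degree $P$ over $K$, dihedral over $\Q$, and splits $X$. Over $L\cap\mathbf R$ the class of $X$ is killed by $2$ and by the odd integer $P$, so it is trivial. Finally, $L/K$ is ramified at some prime. Adding to $\sV$ the primes ramified in the fields already constructed, we obtain infinitely many fields $L$. \qed

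\subsection{Proof of Theorem A}
We may assume $P>1$. By Theorem B, $X$ has a point over a field of degree $P$. The degree of every closed point of $X$ is divisible by $P$, by restriction and corestriction. So this point has degree exactly $P$. \qed

\subsection{Proof of Theorem C}
We may assume $P>1$. Put $J=J_0(N_0)$. For every field $E\supset\Q$, the rational cusp $\infty$ gives a decomposition $\Br(C_E)=\Br(E)\oplus H^1(E,J)$, compatible with extension of $E$. The component of $\alpha$ in $\Br(\Q)$ is locally trivial, hence zero. Its other component is an element of $\sha(J/\Q)$ of order $P$.

The Jacobian $J$ is isogenous to a variety $A$ on which the normalisation $\cO_F$ of $\mathbf T$ acts, by an isogeny whose degree involves only primes dividing $\mathrm{disc}(\mathbf T)$. This isogeny identifies $H^1(E,J)[P]$ with $H^1(E,A)[P]$ for every $E$. By Remark \ref{remhyp}, Theorem B applies. So $\alpha$ is split by the extension $(L\cap\mathbf R)(C)$ of $\Q(C)$, which has degree $P$. Since $\Br(C)$ injects into $\Br(\Q(C))$, the index of $\alpha$ is $P$. Over $K(C)$ the class still has order $P$, because $P$ is odd, and it is split by the cyclic extension $L(C)$ of degree $P$. The corresponding division algebra is therefore cyclic. \qed

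\end{document}
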